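\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pc}{\rho^2_3}

\begin{document}

\title{Drawing Complete Graphs on Few Planes in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The plane cover number of a graph is the smallest number of planes
  that together contain a crossing-free straight-line drawing of the
  graph in~3D.  For the complete graph~$K_n$, this number is known to
  lie between $n^2/12$ and $n^2/6$, up to lower-order terms.  The upper
  bound comes from Steiner triple systems.  We show that it is not
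  asymptotically tight: $(5/54+o(1))\,n^2$ planes suffice.  This does
  not determine the leading constant, but it reduces the ratio between
  the bounds from~$2$ to~$10/9$.  We place the vertices on a quartic
  space curve so that many quadruples are coplanar, yet none of them
  forms a convex quadrilateral.
\end{abstract}

\section{Introduction}

Every graph has a crossing-free straight-line drawing in~3D, since it
suffices to place the vertices so that no four are coplanar.  Such a
drawing has little structure, however, and it is natural to ask for one
that consists of few flat pieces.  Chaplick, Fleszar, Lipp, Ravsky,
Verbitsky, and Wolff~\cite{CFLRVW} made this precise as follows.  A
\emph{drawing} of a graph maps the vertices to distinct points
in~$\mathbb{R}^3$ and the edges to the line segments between their
endpoints.  It is \emph{crossing-free} if no edge passes through a
vertex and no two edges meet other than in a common endpoint.  A set of
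planes \emph{covers} the drawing if every vertex and every edge lies in
one of the planes.  The \emph{plane cover number} $\pc(G)$ is the
smallest number of planes that cover some crossing-free drawing of~$G$.

The graphs with plane cover number~1 are the planar graphs.  For every
fixed $k\ge2$, it is NP-hard to decide whether $k$ planes
suffice~\cite{CFLRVW2}.  Biedl, Felsner, Meijer, and Wolff~\cite{BFMW}
determined how many edges fit on two planes.  Since the plane cover
number does not increase when passing to a subgraph, its maximum over
all $n$-vertex graphs is $\pc(K_n)$.  Chaplick et al.~\cite{CFLRVW}
showed that
\begin{equation}
  \label{eq:known}
  \Bigl(\frac1{12}-o(1)\Bigr)n^2 \;\le\; \pc(K_n) \;\le\;
  \Bigl(\frac16+o(1)\Bigr)n^2 .
\end{equation}
The lower bound holds because $K_5$ is not planar, so a plane contains
at most four vertices and six edges.  For the upper bound, one takes any
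crossing-free drawing and spends one plane on each block of a Steiner
triple system.  To our knowledge, neither constant has been improved
since.

There are two obstacles to improving the upper bound.  First, we need
$\Omega(n^2)$ coplanar quadruples, although $n$ points have only $3n$
degrees of freedom.  Second, no coplanar quadruple may be in convex
position, whether or not we use its plane, because its diagonals would
cross.  In particular, no two edges may be parallel.

The first obstacle is well understood.  Certain quartic space curves
carry a group law in which four points are coplanar if and only if they
sum to zero.  This classical fact is central to the work of Raz, Sharir,
and de Zeeuw~\cite{RSZ}, Ball~\cite{Ball}, and Lin and
Swanepoel~\cite{LS} on point sets with many coplanar quadruples or few
three-point planes.  We use one of these curves, a rational quartic with
an isolated singular point.  Coplanarity is a projective notion, but
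convex position is not.  We overcome the second obstacle by choosing
where the curve passes through infinity, and by placing a different coset
of a cyclic group on each of the two resulting branches.

\paragraph{Our contribution.}
We show that the upper bound in~\eqref{eq:known} is not asymptotically
tight, by proving that
\[
  \pc(K_n)\le\Bigl(\frac5{54}+o(1)\Bigr)n^2 .
\]
This closes eight ninths of the gap; see Table~\ref{tab:bounds}.  The
exact leading constant remains open.

In Section~\ref{sec:drawings}, we construct crossing-free drawings of
complete graphs with $\Theta(n^3)$ coplanar quadruples.  In
Section~\ref{sec:covers}, we select vertices and planes from these
drawings.  We also show that $5/54$ is the best possible constant for
drawings whose coplanar quadruples follow the same pattern as ours.

\begin{table}[tb]
  \centering
  \caption{Bounds on $\pc(K_n)/n^2$ as $n$ tends to infinity}
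  \label{tab:bounds}
  \smallskip
  \begin{tabular}{lccc}
    \toprule
    Bound & lower & previous upper & new upper \\
    \midrule
    Constant  & $1/12\approx0.0833$ & $1/6\approx0.1667$
              & $5/54\approx0.0926$ \\
    Reference & \cite{CFLRVW} & \cite{CFLRVW} & Thm.~\ref{thm:main} \\
    \bottomrule
  \end{tabular}
\end{table}

\section{Drawings}
\label{sec:drawings}

We call four coplanar points \emph{non-convex} if one of them lies in
the interior of the triangle spanned by the other three.

\begin{observation}
  \label{obs:crossing-free}
  Let $P$ be a finite point set in~3D such that no three points are
  collinear and every coplanar quadruple is non-convex.  Then the drawing
  of the complete graph on~$P$ is crossing-free.
\end{observation}

\begin{proof}
  Since no three points are collinear, no edge passes through a vertex,
  and adjacent edges meet only in their common endpoint.  If two
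  non-adjacent edges met, they would be the diagonals of a convex
  quadrilateral.
\end{proof}

\subsection{A Quartic Curve}

Fix an angle~$\delta$ with $0<\delta<\pi/2$, and let
\[
  L(\theta)=\cos\delta-\cos(\theta-\delta)
  \qquad\text{and}\qquad
  p(\theta)=\frac{1}{L(\theta)}\,\bigl(1,\ \sin\theta,\ \cos2\theta\bigr).
\]
The function~$L$ is negative on the interval $(0,2\delta)$ and positive
on $(2\delta,2\pi)$.  We call the images of these intervals under~$p$
the \emph{short branch} and the \emph{long branch}, respectively.  Parts
(a) and~(b) of the next lemma are the classical group law for this
curve.  We include their proof since part~(c) depends on the signs that
appear in it.

\begin{lemma}
  \label{lem:curve}
  Let $\theta_1<\theta_2<\theta_3<\theta_4$ be numbers in
  $(0,2\pi)\setminus\{2\delta\}$, and let $S$ be their sum.  The points
  $p(\theta_1),\dots,p(\theta_4)$ have the following properties:
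  \begin{enumerate}[(a)]
  \item any three of them are affinely independent,
  \item they are coplanar if and only if $S$ is a multiple of~$2\pi$, and
  \item if they are coplanar and exactly one of them lies on the short
    branch, then they are non-convex.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Real numbers $\lambda_1,\dots,\lambda_4$ form an \emph{affine
  dependence} of the points if $\sum_j\lambda_j=0$ and
  $\sum_j\lambda_j\,p(\theta_j)=0$.  Write $\lambda_j=\mu_jL(\theta_j)$.
  Then the conditions say that $\sum_j\mu_jf(\theta_j)=0$ whenever
  $f(\theta)$ is one of $L(\theta)$, $1$, $\sin\theta$, and
  $\cos2\theta$.  Since
  $L(\theta)=\cos\delta-\cos\delta\cos\theta-\sin\delta\sin\theta$ and
  $\cos\delta\ne0$, we can replace $L(\theta)$ by $\cos\theta$ in this
  list.  With $w_j=e^{\I\theta_j}$, the conditions become
  \begin{align}
    \sum_j\mu_jw_j^{\,t}&=0 \qquad\text{for } t\in\{-1,0,1\},
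    \label{eq:first}\\
    \sum_j\mu_j\cos2\theta_j&=0. \label{eq:second}
  \end{align}
  Up to non-zero factors, any three columns of the
  system~\eqref{eq:first} form a Vandermonde matrix with distinct nodes.
  Hence a solution in which some~$\mu_j$ vanishes is the zero solution.
  This proves~(a), and it shows that the solution of~\eqref{eq:first} is
  unique up to scaling.

  We claim that this solution is
  \[
    \mu_j=\prod_{k\ne j}\Bigl(\sin\frac{\theta_j-\theta_k}{2}\Bigr)^{-1}.
  \]
  Indeed, from
  $w_j-w_k=2\I\,e^{\I(\theta_j+\theta_k)/2}\sin((\theta_j-\theta_k)/2)$
  we get
  \[
    \mu_j=-8\I\,e^{\I S/2}\,\frac{w_j}{\prod_{k\ne j}(w_j-w_k)}.
  \]
  By Lagrange interpolation, the sum
  $\sum_j w_j^{\,r}/\prod_{k\ne j}(w_j-w_k)$ equals~$0$ for
  $r\in\{0,1,2\}$ and~$1$ for $r=3$.  Thus \eqref{eq:first} holds, and
  $\sum_j\mu_jw_j^2=-8\I\,e^{\I S/2}$.  Taking real parts yields
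  \[
    \sum_j\mu_j\cos2\theta_j=8\sin(S/2).
  \]
  So \eqref{eq:second} holds if and only if $S$ is a multiple of~$2\pi$,
  which proves~(b).

  For~(c), note that $\mu_1,\dots,\mu_4$ have signs $-,+,-,+$.  The point
  on the short branch is $p(\theta_1)$, so
  $\lambda_1,\dots,\lambda_4$ have signs $+,+,-,+$.  Therefore
  $p(\theta_3)$ is a convex combination of the other three points with
  positive coefficients.
\end{proof}

\subsection{Placing the Vertices}

We now choose points on the curve such that \emph{every} coplanar
quadruple has exactly one point on the short branch.  Let $q\ge4$ and
$z\ge1$ be integers.  Set $N=qz$ and $\delta=\pi/q$, so that
$2\delta=2\pi z/N$.  Let $A=\{z,\dots,N-1\}$ and $B=\{1,\dots,z\}$.  For
$a\in A$ and $b\in B$, define
\[
  u_a=p\Bigl(\frac{2\pi}{N}\Bigl(a+\frac1{16}\Bigr)\Bigr)
  \qquad\text{and}\qquad
  v_b=p\Bigl(\frac{2\pi}{N}\Bigl(b-\frac3{16}\Bigr)\Bigr).
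\]
We call these the \emph{$A$-points} and the \emph{$B$-points}.  Since
$0<b-3/16<z<a+1/16<N$, the $A$-points lie on the long branch and the
$B$-points lie on the short branch.  A \emph{block} is a set
$\{u_a,u_{a'},u_{a''},v_b\}$ of four distinct points with
\[
  a+a'+a''+b\equiv0\pmod N .
\]

\begin{lemma}
  \label{lem:points}
  The drawing of the complete graph on the $A$-points and the $B$-points
  is crossing-free.  Its coplanar quadruples are exactly the blocks.
\end{lemma}

\begin{proof}
  Consider four points, of which $j$ are $A$-points, and let $\sigma$ be
  the sum of their indices.  The sum of their parameters is
  \[
    \frac{2\pi}{N}\Bigl(\sigma+\frac{j}{16}-\frac{3(4-j)}{16}\Bigr)
    =\frac{2\pi}{N}\Bigl(\sigma+\frac{j-3}{4}\Bigr).
  \]
  As $0\le j\le4$, this is a multiple of~$2\pi$ if and only if $j=3$ and
  $N$ divides~$\sigma$.  By Lemma~\ref{lem:curve}(b), the coplanar
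  quadruples are the blocks.  By parts (a) and~(c) of that lemma,
  Observation~\ref{obs:crossing-free} applies.
\end{proof}

\begin{corollary}
  \label{cor:cubic}
  The maximum number of coplanar quadruples of vertices in a
  crossing-free drawing of~$K_n$ is $\Theta(n^3)$.
\end{corollary}

\begin{proof}
  Three vertices span a plane, which contains at most one further
  vertex.  This gives the upper bound.  For the lower bound, let $q=4$
  and $z=\lfloor n/4\rfloor$.  For each $b\in B$, there are $N^2$ ordered
  triples of residues modulo~$N$ with sum~$-b$.  At most $3zN$ of them
  have an entry outside~$A$, and at most $3N$ have two equal entries.
  Hence there are at least $z(N^2-3zN-3N)/6=n^3/96-O(n^2)$ blocks.  We add
  the remaining $n-4z$ vertices one by one, each outside all planes
  spanned by earlier vertices.
\end{proof}

\section{Plane Covers}
\label{sec:covers}

The plane of a block contains three edges between $A$-points and three
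edges from an $A$-point to a $B$-point.  To use such planes without
waste, we need equally many edges of the two kinds, that is, about twice
as many $A$-points as $B$-points.  This is the pattern of a classical
construction in design theory, which adds a new point to each parallel
class of a Kirkman triple system~\cite{RW}.  On the other hand, we need
the short branch to be very short, so that almost all edges of the two
kinds lie in almost the same number of blocks.  We meet both requirements
by making $q$ large and keeping only a random subset of the $A$-points.

We then select blocks with Pippenger's extension of a theorem of Frankl
and R\"odl~\cite{FR}, in the form given by Alon and
Spencer~\cite[Theorem~4.7.1]{AS}.

\begin{theorem}[Pippenger]
  \label{thm:pippenger}
  For every integer $r\ge2$ and all reals $k\ge1$ and $\varepsilon>0$,
  there are $\gamma>0$ and $D_0$ such that the following holds for all
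  $m\ge D\ge D_0$.  Let $H$ be an $r$-uniform hypergraph on $m$ vertices,
  none of them isolated, such that
  \begin{enumerate}[({H}1)]
  \item all but at most $\gamma m$ vertices have degree between
    $(1-\gamma)D$ and $(1+\gamma)D$,
  \item every vertex has degree less than $kD$, and
  \item any two distinct vertices lie in fewer than $\gamma D$ common
    hyperedges.
  \end{enumerate}
  Then some set of at most $(1+\varepsilon)m/r$ hyperedges covers all
  vertices of~$H$.
\end{theorem}

\subsection{Selecting the Vertices}

In the following, $q$ is fixed and $z$ tends to infinity.  For
$A'\subseteq A$, let $\Gamma(A')$ be the drawing of the complete graph on
all $B$-points and the points~$u_a$ with $a\in A'$.  It is crossing-free
by Lemma~\ref{lem:points}.  An edge of~$\Gamma(A')$ is a \emph{main edge}
if at least one of its endpoints is an $A$-point.  The \emph{load} of a
main edge is the number of blocks that contain both its endpoints and
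consist of vertices of~$\Gamma(A')$.

\begin{lemma}
  \label{lem:random}
  Let $q\ge4$ be fixed, and let $D=2z/(q-1)$.  For every sufficiently
  large~$z$, there is a set $A'\subseteq A$ with the following
  properties:
  \begin{enumerate}[({R}1)]
  \item $|A'|$ differs from $2z$ by at most $z^{2/3}$,
  \item every main edge has load at most
    $\bigl(1+\frac1{q-1}+o(1)\bigr)D$, and
  \item all but at most $\bigl(\frac4{q-1}+o(1)\bigr)z^2$ main edges have
    load at least $\bigl(1-\frac1{q-1}-o(1)\bigr)D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We view $A$ and $B$ as subsets of~$\Z_N$.  Put each element of~$A$
  into~$A'$ independently with probability $s=2/(q-1)$.  Note that
  $s|A|=2z$ and $sz=D$.  We consider two types of random variables.  For
  a cyclic interval $W\subseteq\Z_N$, let $X_W=|A'\cap W|$.  For
  $t\in\Z_N$, let $Y_t$ be the number of two-element subsets of~$A'$ with
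  sum~$t$.

  The two-element subsets of~$\Z_N$ with sum~$t$ are pairwise disjoint.
  Thus each of our variables is a sum of at most~$N$ independent
  indicator variables.  By Hoeffding's inequality~\cite{Hoeffding}, it
  deviates from its expectation by more than $z^{2/3}$ with probability
  at most $2\exp(-2z^{4/3}/N)=2\exp(-2z^{1/3}/q)$.  There are only
  $O(z^2)$ variables, so for large~$z$ we can fix~$A'$ such that none of
  them deviates by more than~$z^{2/3}$.  Taking $W=A$ yields~(R1).

  First, consider an edge $u_av_b$, and let $t=-a-b$.  The load of this
  edge is the number of two-element subsets of $A'\setminus\{a\}$ with
  sum~$t$, which is $Y_t$ or $Y_t-1$.  The equation $2x=t$ has at most
  two solutions in~$\Z_N$, so $\Z_N$ has between $N/2-1$ and $N/2$
  two-element subsets with sum~$t$.  At most $z$ of them contain an
  element outside~$A$.  Hence the expectation of~$Y_t$ is at most
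  \[
    s^2\,\frac N2=\Bigl(1+\frac1{q-1}\Bigr)D
  \]
  and at least
  \[
    s^2\Bigl(\frac N2-z-1\Bigr)=\Bigl(1-\frac1{q-1}\Bigr)D-s^2 .
  \]
  Since $z^{2/3}=o(D)$, the edge satisfies the bounds in both (R2)
  and~(R3).

  Next, consider an edge $u_au_{a'}$.  The set
  $W=\{-a-a'-b \colon b\in B\}$ is a cyclic interval of length~$z$, and
  the load of the edge is $|(A'\setminus\{a,a'\})\cap W|$.  This number
  lies between $X_W-2$ and~$X_W$.  The expectation of~$X_W$ is at
  most~$D$, which completes the proof of~(R2).  If $W\subseteq A$, then
  the expectation equals~$D$, and the edge satisfies the bound in~(R3).

  It remains to count the edges $u_au_{a'}$ with $W\not\subseteq A$.  For
  such an edge, $W$ meets $\{0,\dots,z-1\}$, so
  $-a-a'\in\{1,\dots,2z-1\}$.  For fixed~$a$, this confines~$a'$ to a
  cyclic interval of length less than~$2z$, which contains at most
  $2D+z^{2/3}$ elements of~$A'$.  Therefore the number of these edges is
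  at most
  \[
    \frac12\,|A'|\,\bigl(2D+z^{2/3}\bigr)
    =\Bigl(\frac4{q-1}+o(1)\Bigr)z^2 . \qedhere
  \]
\end{proof}

\subsection{Selecting the Planes}

\begin{theorem}
  \label{thm:main}
  The complete graph~$K_n$ has a crossing-free straight-line drawing
  in~3D that can be covered by $(5/54+o(1))\,n^2$ planes.
\end{theorem}

\begin{proof}
  Fix $\varepsilon>0$.  Let $\gamma$ and $D_0$ be given by
  Theorem~\ref{thm:pippenger} for $r=6$, $k=2$, and~$\varepsilon$.  Fix
  an integer $q\ge4$ with $1/(q-2)<\min\{\gamma,\varepsilon\}$.  Let $n$
  be large, let $z=\lceil n/3+n^{2/3}\rceil$, and take $A'$ and~$D$ from
  Lemma~\ref{lem:random}.  By~(R1), the crossing-free drawing
  $\Gamma=\Gamma(A')$ has at least $3z-z^{2/3}\ge n$ vertices.  So it
  contains a drawing of~$K_n$, and it suffices to cover~$\Gamma$.  The
  number of main edges of~$\Gamma$ is
  \[
    \binom{|A'|}{2}+z|A'|=(4+o(1))z^2 .
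  \]

  We define a 6-uniform hypergraph~$H$.  Its vertices are the main edges
  of positive load.  For each block that consists of vertices
  of~$\Gamma$, the six edges spanned by the block form a hyperedge.  Thus
  the degree of a vertex of~$H$ is its load.  By~(R3), the number~$m$ of
  vertices of~$H$ satisfies
  \[
    \Bigl(4-\frac4{q-1}-o(1)\Bigr)z^2\le m\le(4+o(1))z^2 .
  \]
  In particular, $m\ge D\ge D_0$ for large~$n$.  The exceptions in~(R3)
  form a fraction of at most $1/(q-2)+o(1)$ of the vertices of~$H$.
  Hence (R2), (R3), and the choice of~$q$ imply~(H1).  Condition~(H2)
  follows from~(R2).  Two distinct edges of~$\Gamma$ have at least three
  endpoints, and any three points of a block determine the fourth.  So
  two vertices of~$H$ lie in at most one common hyperedge, which
  gives~(H3).

  By Theorem~\ref{thm:pippenger}, at most $(1+\varepsilon)m/6$ blocks
  together span all main edges of positive load.  By
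  Lemma~\ref{lem:points}, each of these blocks lies in a plane, and we
  select these planes.  By~(R3), at most $(4\varepsilon+o(1))z^2$ main
  edges have load zero.  We select one plane for each of them.

  We still have to cover the edges between $B$-points.  Steiner triple
  systems exist for all orders congruent to $1$ or~$3$
  modulo~$6$~\cite{Kirkman}, and hence for some order between $z$
  and~$z+3$.  After deleting the surplus elements, we have at most
  $(z+3)^2/6$ sets of at most three $B$-points that together contain all
  pairs of $B$-points.  We select one plane through each set.

  The selected planes cover~$\Gamma$.  Their number is at most
  \[
    \Bigl(\frac{4(1+\varepsilon)}{6}+4\varepsilon+\frac16+o(1)\Bigr)z^2
    \le\Bigl(\frac56+5\varepsilon+o(1)\Bigr)\frac{n^2}{9}.
  \]
  Since $\varepsilon>0$ was arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
  Every graph $G$ with $n$ vertices satisfies
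  $\pc(G)\le(5/54+o(1))\,n^2$.
\end{corollary}

The next proposition shows that neither a better choice of planes nor a
different ratio of $A$-points to $B$-points would improve the constant.

\begin{proposition}
  \label{prop:tight}
  Suppose that a crossing-free drawing of~$K_n$ has a set~$Z$ of vertices
  such that every coplanar quadruple of vertices has exactly one element
  in~$Z$.  Then every cover of this drawing has at least $5n^2/54-O(n)$
  planes.
\end{proposition}

\begin{proof}
  Give an edge weight $2/9$, $1/9$, or $1/3$ if it has zero, one, or two
  endpoints in~$Z$, respectively.  A plane with at most three vertices
  contains edges of total weight at most~1.  A plane with four vertices
  contains edges of total weight $3\cdot2/9+3\cdot1/9=1$.  No plane
  contains five vertices.  Hence the number of planes is at least the
  total weight of all edges.  With $z=|Z|$, this weight is
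  \[
    \frac29\binom{n-z}{2}+\frac{z(n-z)}{9}+\frac13\binom z2
    =\frac{5n^2}{54}+\frac16\Bigl(z-\frac n3\Bigr)^2-O(n). \qedhere
  \]
\end{proof}

\section{Conclusion and Open Problems}

We have determined the plane cover number of~$K_n$ up to a factor of
$10/9+o(1)$.  We close with two questions.

\paragraph{The Leading Constant.}
Our construction covers eight ninths of the edges at the optimal rate of
six edges per plane.  Asymptotically, the only loss occurs in the
complete graph on the $B$-points.  If these points could be placed
freely, recursion would give
$(2/27)(1+1/9+1/81+\cdots)\,n^2=n^2/12$ planes, up to lower-order terms.
In our drawing, however, they are confined to the short branch.  By
Proposition~\ref{prop:tight}, any improvement needs a different pattern
of coplanar quadruples.

\begin{open}
  Is $\pc(K_n)=(1/12+o(1))\,n^2$?
\end{open}

\paragraph{Grid Drawings.}
We use a large finite subgroup of the circle, so our vertices have
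irrational coordinates in general.

\begin{open}
  Can the bound of Theorem~\ref{thm:main} be achieved by drawings with
  integer coordinates?
\end{open}

\end{document}
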